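\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{setting}{Setting}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\FCP}{\mathrm{FCP}}

\title{\textbf{Inference with oracle precision after any}\\ \textbf{clustering algorithm in high dimensions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Classical tests and confidence intervals are invalid when the groups being compared were estimated from the same data. Conditional tests, such as those of \citet{cw} and \citet{yh}, restore validity for Gaussian data. Data thinning restores it by clustering a noisy copy of the data and keeping only part of the information for inference. We show that in high dimensions one can keep the original clusters and the full precision, without assuming Gaussian noise. For an arbitrary clustering algorithm run on the observed $n\times q$ matrix, we construct estimators of the differences in means between its clusters whose errors, taken across the features, are asymptotically normal. If each feature has a constant variance, their standard errors are asymptotically no larger than those for pre-specified groups. The algorithm need not be stable or consistent. We assume independent entries, clusters of non-vanishing relative size, and a model that predicts held-out entries accurately enough. With a bounded number of latent types, such a model exists for Gaussian, Poisson, zero-inflated Poisson and categorical data when $n^{5/6}\log^3n\le q\le n^2$, however weakly the types are separated, and for unknown smooth densities when $q\asymp n$. We obtain confidence intervals, false discovery control, and a consistent test for multiple data-dependent pairs of clusters. The guarantees are asymptotic and hold on average over the features. We prove that, in this generality, they cannot hold for every feature.
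\end{abstract}

\section{Introduction}

A common analysis of a data matrix first divides its rows into clusters and then asks in which features the clusters differ. In single-cell sequencing, for example, the rows are cells and the features are genes. Since the clusters are fitted partly to the noise, the observed differences are biased, and a large number of features does not remove the problem. If an $n\times q$ matrix of standard normal entries is split by the signs of its row sums, then the usual $z$-statistic of every feature is shifted by about $\sqrt{2n/(\pi q)}$.

There are two main remedies, both reviewed by \citet{npw}. The first conditions on the clustering outcome. It was developed by \citet{gbw} for hierarchical clustering and by \citet{cw} for $K$-means clustering, and was extended to unknown variance by \citet{yb} and to multiple pairs of clusters by \citet{yh}. These tests are exact, but they rely on Gaussian noise, and \citet{yh} name a more flexible data model as a direction for future work. The second remedy divides each entry at random into a part for clustering and a part for inference \citep{thin,fission}. It allows any algorithm, but it changes the clusters and widens the intervals.

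This leaves a basic question. Can one make inferences about the clusters actually obtained from the data, for any algorithm and for non-Gaussian noise, with the precision that would be available had the groups been specified in advance? We show that the answer is yes, on average over the features, when the number of features is large.

\subsection{Differences in means for multiple pairs of clusters}

Let $X\in\R^{n\times q}$ have independent entries
\begin{equation}\label{eq:model}
X_{ij}\sim P_{ij},\qquad \E X_{ij}=\mu_{ij},\qquad \mathrm{Var}(X_{ij})=\sigma_{ij}^2,
\end{equation}
where the laws $P_{ij}$ are unknown, and write $Z=X-\mu$. If there are random latent types or factors, we condition on them. An algorithm returns clusters $\mathcal C(X)=(\mathcal C_1,\dots,\mathcal C_K)$; if it is randomized, we fix its seed. Let $\bar\mu_{\mathcal C_k}$ be the average of the rows of $\mu$ in $\mathcal C_k$. We want confidence intervals for the coordinates of $\bar\mu_{\mathcal C_k}-\bar\mu_{\mathcal C_{k'}}$, and a test of the hypothesis of \citet{yh},
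\begin{equation}\label{eq:null}
H_{0,\mathcal V}:\ \bar\mu_{\mathcal C_k}=\bar\mu_{\mathcal C_{k'}}\quad\text{for all }(k,k')\in\mathcal V,
\end{equation}
where the set of pairs $\mathcal V$ may depend on the data in any way.

For a pair $(k,k')$, let $\mathbf v_{k,k'}=\one_{\mathcal C_k}/|\mathcal C_k|-\one_{\mathcal C_{k'}}/|\mathcal C_{k'}|$ and $v(X)=\mathbf v_{k,k'}/\|\mathbf v_{k,k'}\|_2$. The target is
\[
\theta=\mu^\top v(X)=(\bar\mu_{\mathcal C_k}-\bar\mu_{\mathcal C_{k'}})/\|\mathbf v_{k,k'}\|_2\in\R^q .
\]
For $a\in\R^n$, put $s_j(a)=(\sum_ia_i^2\sigma_{ij}^2)^{1/2}$. If $v$ were pre-specified, the $j$th coordinate of $X^\top v$ would estimate $\theta_j$ with standard error $s_j(v)$. We call this the oracle standard error. Our contributions are the following:
\begin{itemize}
\item we construct an estimator of $\theta$, using only calls to the algorithm, and give a finite-sample bound on the distance from normality of the empirical distribution of its errors (Theorem \ref{thm:main});
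\item we derive confidence intervals, of at most the oracle length when each feature has a constant variance, together with false discovery control and a consistent test of \eqref{eq:null} (Theorems \ref{thm:ci} and \ref{thm:test}); and
\item we verify the assumptions for parametric and nonparametric classes of distributions, and show that neither the averaging over features nor an assumption on predictive accuracy can be dropped (Propositions \ref{prop:models} and \ref{prop:limits}).
\end{itemize}

Section \ref{sec:review} discusses related methods. Section \ref{sec:method} presents the estimator for one pair of clusters, and Section \ref{sec:tests} uses it for intervals and tests. Section \ref{sec:unknown} treats specific classes of unknown distributions. The proofs are in the Appendix.

We write $[n]=\{1,\dots,n\}$, and $e=(i,j)$ denotes an entry. For a matrix $A$, $A^j$ is its $j$th column, $\|A\|_F$ and $\|A\|_{\op}$ are its Frobenius and operator norms, and $\circ$ is the entrywise product. For a set $H$ of entries, $\one_H$ is its indicator matrix and $X_H$ is the collection of entries in $H$. We let $[t]_M$ be the point of $[-M,M]$ nearest to $t$, and $\chi^2(Q\|P)=\int(dQ/dP-1)^2\,dP$. The variable $\zeta$ is standard normal.

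\section{Existing methods}\label{sec:review}

The conditional tests cited above compare a statistic with a $\chi$ or $F$ distribution, truncated to the values that reproduce the clustering. \citet{cg1} give such a test for a single feature. \citet{cg2} allow an arbitrary algorithm and an unknown covariance matrix. Their data are Gaussian, their null hypothesis states that all observations in the two clusters share one mean, and the two clusters must contain more observations than there are features. \citet{mtt} handle a black-box selection rule by re-running it, assuming that it acts through an approximately Gaussian summary statistic.

Data thinning requires a parametric family. If a fraction $\varepsilon$ of the information is reserved for inference, it multiplies variances by $1/\varepsilon$. \citet{dzw} remove the parametric requirement by an orthogonalization argument, again for clusters computed from a noisy copy of the data. Clustering on one set of features and testing another \citep{jha} also avoids a parametric model, but tests independence rather than \eqref{eq:null}. To our knowledge, no earlier method attains the oracle standard error for the clusters that an arbitrary algorithm computes from the full data, even when the noise is Gaussian with known variance. In return, our guarantee is weaker than that of the conditional tests. It is of the averaged kind used for high-dimensional regression, for example by \citet{ls}.

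\section{Proposed estimator for a pair of clusters}\label{sec:method}

\subsection{Assumptions}

\begin{assumption}\label{as:data}
The data follow \eqref{eq:model}, and $\E Z_{ij}^4\le\tau^4$ for all $i,j$.
\end{assumption}

\begin{assumption}\label{as:alg}
The map $v:\R^{n\times q}\to\R^n$ is measurable, with $\|v(x)\|_2\le1$ and $\|v(x)\|_\infty\le L/\sqrt n$ for all $x$.
\end{assumption}

Assumption \ref{as:alg} holds for every clustering algorithm if we set $v=0$, and report nothing, whenever one of the two clusters has fewer than $n/L^2$ members. We adopt this convention. The assumption also covers bounded continuous scores, such as an estimated pseudotime.

A \emph{working model} is a measurable rule that takes a set $H$ of entries and the remaining data $X_{H^c}$, and returns a predictive law $Q_e$, with mean $\hat\mu_e$, for each $e\in H$. Put $\chi_e^2=\chi^2(Q_e\|P_e)$ and $\rho=\sum_{e\in H}\chi_e^2$.

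\begin{assumption}\label{as:model}
For some $\kappa\ge1$ and a uniformly random subset $H$ of the entries, $\E\rho\le\kappa q$, and $\max_{e\in H}\chi_e^2\le\kappa$ almost surely.
\end{assumption}

Thus $\kappa$ is the prediction risk per feature. Section \ref{sec:unknown} shows that $\kappa$ is of order $r(1+n/q)$ when there are $r$ latent types. The working model alone does not solve the problem. Contrasts of its fitted means are only guaranteed to be accurate to order $\sqrt\kappa$ oracle standard errors, and their errors have no known distribution.

\subsection{Proposed method}

Fix integers $m,B\ge1$ and a small rate $\varepsilon\in(0,1)$. A \emph{run} on a set $H$ consists of the following steps.
\begin{enumerate}
\item Fit the working model to $X_{H^c}$. Set $X^{(0)}=X$ and $v_0=v(X)$.
\item For $t=1,\dots,m$, draw a mask $\Omega_t\subset H$ that contains each entry of $H$ independently with probability $\varepsilon$. Obtain $X^{(t)}$ from $X^{(t-1)}$ by redrawing each entry $e\in\Omega_t$ independently from $Q_e$. Set $v_t=v(X^{(t)})$.
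\item Draw $T$ uniformly from $[m]$, and set
\[
G=I_n-\Big(I_n+\sum_{t=1}^Tv_tv_t^\top\Big)^{-1},\qquad u=Gv_0 .
\]
\item Return the vector
\begin{equation}\label{eq:run}
(\one_H\circ\hat\mu)^\top v_0+\varepsilon^{-1}\{\one_{\Omega_1}\circ(X-\hat\mu)\}^\top u\ \in\R^q .
\end{equation}
\end{enumerate}
A \emph{repetition} draws $H$ uniformly, performs one run on $H$ and one on $H^c$, and adds the two outputs. The estimator $\hat\theta$ is the average of $B$ independent repetitions. Let $\bar u$ be the average of the $2B$ vectors $u$, and let $\check\mu$ be the matrix of fitted means from the two runs of the first repetition. The standard errors are
\[
\hat s_j=\Big\{\sum_{i=1}^n\bar u_i^2(X_{ij}-\check\mu_{ij})^2\Big\}^{1/2}.
\]
The target is defined by the observed clusters. The perturbed data serve only to compute the weights $u$, which are the fitted values from a ridge regression of the observed contrast on the re-run contrasts. The method makes $2Bm+1$ calls to the algorithm.

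\begin{theorem}\label{thm:main}
Suppose that Assumptions \ref{as:data}--\ref{as:model} hold and that
\[
\gamma:=\Big(\frac{\kappa}{m}\Big)^{1/2}+(\varepsilon^2\kappa^3q)^{1/4}+\Big(\frac{m\log_2^2(2m)}{\varepsilon q}\Big)^{1/4}+\Big(\frac{m^2}{n}\Big)^{1/4}+\Big(\frac{m}{\varepsilon B}\Big)^{1/2}\le1 .
\]
Let $M\ge0$, and if $M>0$, assume also that $\mathrm{rank}(\mu)\le m$. Let $\psi:\R^3\to\R$ be $1$-Lipschitz in each argument, and put $\bar\psi(s,t)=\E\,\psi(s\zeta,s,t)$. Then
\begin{align}
\E\bigg|\frac1q\sum_{j=1}^q\Big\{\psi\big(\hat\theta_j-\theta_j,\hat s_j,[\theta_j]_M\big)-\bar\psi\big(\hat s_j,[\theta_j]_M\big)\Big\}\bigg|&\le C(\tau+M)\gamma,\label{eq:main}\\
\frac1q\sum_{j=1}^q\E\,|\hat s_j-s_j(\bar u)|&\le C\tau\gamma,\label{eq:se}
\end{align}
where $C$ depends only on $L$. Furthermore, $\|\bar u\|_2\le1$.
\end{theorem}

In words, across the features $\hat\theta_j$ behaves like a draw from $\mathcal N(\theta_j,\hat s_j^2)$. The bound is uniform over algorithms. If $\sigma_{ij}=\sigma_j$ for all $i$, then $s_j(\bar u)\le\sigma_j$, which is the oracle standard error. For general variances, $s_j(\bar u)$ is at most $\max_i\sigma_{ij}$, and it differs from the oracle standard error by at most $\tau\|\bar u-v_0\|_2$.

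\begin{remark}\label{rem:tuning}
If $q\to\infty$, $q\le n^2$ and $\kappa\le q^{1/5}/\log^3q$, then the choice
\[
m=\lceil q^{1/5}\rceil,\qquad\varepsilon=q^{-4/5}\log^3q,\qquad B=q
\]
gives $\gamma=O((\log q)^{-1/4})$. It does not require knowing $\kappa$. If $n\asymp q$ and $\kappa=O(1)$, then $m\asymp q^{1/8}$, $\varepsilon=q^{-5/8}$ and $B\asymp q^{7/8}$ give $\gamma=O(q^{-1/16}\sqrt{\log q})$.
\end{remark}

Two facts underlie Theorem \ref{thm:main}. Both concern a single run with $H$ uniform. The first says that replacing $v_0$ by $u$ creates little bias. An unstable algorithm may return unrelated clusters on every re-run, so $v_0-u$ need not be small. It is nevertheless nearly orthogonal to the part of $\mu$ that the working model has missed.

\begin{proposition}\label{prop:bias}
Let $D=\one_H\circ(\mu-\hat\mu)$. Under Assumptions \ref{as:data}--\ref{as:model},
\[
\E\big[\|D^\top(v_0-u)\|_2^2\mid H,X_{H^c}\big]\le2\tau^2\rho\,\big(1/m+\varepsilon\sqrt\rho\big).
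\]
\end{proposition}

The second fact concerns the noise. One run uses only a fraction $\varepsilon$ of the entries in $H$ for the correction in \eqref{eq:run}, so its variance is of order $1/\varepsilon$ for each feature. After averaging over runs, the excess is of order $1/\varepsilon$, up to the factors below, for all the features together.

\begin{proposition}\label{prop:noise}
Suppose that Assumptions \ref{as:data}--\ref{as:model} hold, $m\varepsilon\le1$, and $p$ is an integer with $\kappa\le p\le q$. Partition $[q]$ into blocks $b$ with $p\le|b|\le2p$. Define
\[
\Pi=\E[G\mid X],\qquad\Pi^{(b)}=\E[G\mid X^j,\,j\notin b],\qquad F=2\varepsilon^{-1}\E[G(\one_{\Omega_1}\circ Z)\mid X],
\]
and let $J=4\log_2^2(2m)/\varepsilon$. Then
\[
\sum_b\E\|\Pi-\Pi^{(b)}\|_F^2\le J\qquad\text{and}\qquad\sum_b\sum_{j\in b}\E\|F^j-\Pi^{(b)}Z^j\|_2^2\le24\tau^2pJ .
\]
\end{proposition}

Since $\Pi^{(b)}$ is independent of the noise in block $b$, the classical central limit theorem applies to $\Pi^{(b)}Z^j$. Proposition \ref{prop:bias} asks for $\varepsilon$ somewhat below $q^{-1/2}$, and Proposition \ref{prop:noise} asks for $\varepsilon$ somewhat above $q^{-1}$. A large number of features is what makes the two requirements compatible.

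\begin{remark}
Several ingredients come from earlier work. Holding out scattered entries goes back to \citet{wold}, and \eqref{eq:run} has the form of a cross-fitted debiased estimator \citep{dml}. That a few synthetic values can be hidden among real ones is the idea behind sample amplification \citep{amp}. The proof of Proposition \ref{prop:bias} is an energy increment argument \citep{fk}, with a rank-one update familiar from linear bandits \citep{aps}. Averaging over auxiliary randomization to approach a Stein-type correction appears in \citet{olt}. Lemma \ref{lem:iso} is a discrete form of the second-order Stein inequality; see \citet{bz} and \citet{dh}.
\end{remark}

\section{Proposed intervals and tests for multiple pairs of clusters}\label{sec:tests}

We apply the estimator to each of the $\binom K2$ pairs, which can share the same re-runs. The statements in this section refer to the following regime.

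\begin{setting}\label{set}
Assumptions \ref{as:data}--\ref{as:model} hold along a sequence of problems in which $K$, $L$ and $\tau$ are fixed and $\gamma\to0$. A margin $\delta>0$ is chosen with $\delta\to0$ and $\gamma/\delta\to0$.
\end{setting}

With the first choice in Remark \ref{rem:tuning}, one can take $\delta=(\log q)^{-1/8}$.

\subsection{Confidence intervals}

For $\alpha\in(0,1)$, let $z$ be the $1-\alpha/2$ quantile of $\zeta$, and define
\[
I_j(\alpha)=\big[\hat\theta_j-z\hat s_j-\delta,\ \hat\theta_j+z\hat s_j+\delta\big],\qquad\FCP(\alpha)=\frac1q\,\big|\{j:\theta_j\notin I_j(\alpha)\}\big| .
\]
Multiplying $I_j(\alpha)$ by $\|\mathbf v_{k,k'}\|_2$ gives an interval for the difference in means. The corresponding p-value is $p_j=\inf\{\alpha:0\notin I_j(\alpha)\}$, with $p_j=1$ if the set is empty.

\begin{theorem}\label{thm:ci}
In Setting \ref{set}, fix $\alpha\in(0,1)$. The following hold simultaneously for all pairs of clusters.
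\begin{itemize}
\item[(a)] The false coverage proportion satisfies
\[
\alpha-\frac1q\sum_{j=1}^q\min\{1,2\delta/\hat s_j\}-o_P(1)\ \le\ \FCP(\alpha)\ \le\ \alpha+o_P(1).
\]
\item[(b)] If the procedure of \citet{bh} at level $\alpha$ makes $N$ rejections among $p_1,\dots,p_q$, then at most $\alpha N+o_P(q)$ of them have $\theta_j=0$.
\end{itemize}
\end{theorem}

Part (b) controls the false discovery proportion whenever a non-vanishing fraction of the features is discovered.

\begin{remark}\label{rem:cond}
Because (a) holds with probability tending to one, it survives conditioning on a typical outcome. If $j_0$ is a feature drawn uniformly and independently, then for any pair chosen from the data,
\[
\PP\big(\theta_{j_0}\in I_{j_0}(\alpha)\mid\mathcal C(X),\mathcal V\big)\ge1-\alpha-o_P(1).
\]
This is an asymptotic form of selective coverage. It says nothing about clustering outcomes in a set of vanishing probability.
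\end{remark}

\subsection{Test for $H_{0,\mathcal V}$}

For each pair, define
\[
W_{k,k'}=\frac1q\sum_{j=1}^q\Big\{(1+\hat s_j^2)^{-1/2}-\exp(-\hat\theta_j^2/2)\Big\}.
\]
We reject $H_{0,\mathcal V}$ if $W_{k,k'}>\delta$ for some $(k,k')\in\mathcal V$.

\begin{theorem}\label{thm:test}
In Setting \ref{set}, for any data-dependent $\mathcal V$,
\[
\PP(H_{0,\mathcal V}\text{ is true and is rejected})\le CK^2\tau\gamma/\delta\to0 .
\]
Furthermore, suppose that $\mathrm{rank}(\mu)\le m$, and fix $c>0$. Let $\mathcal A$ be the event that some pair in $\mathcal V$ has $|\theta_j|\ge c$ for at least $cq$ features. Then $\PP(\mathcal A\text{ occurs and }H_{0,\mathcal V}\text{ is not rejected})\to0$.
\end{theorem}

The test therefore detects differences in means of size $c/\sqrt n$ in a fixed fraction of the features, for arbitrarily small $c$. It addresses \eqref{eq:null} itself. The unknown-variance tests of \citet{yb}, \citet{yh} and \citet{cg2} require that all observations in the tested clusters have the same mean.

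\section{Unknown distributions}\label{sec:unknown}

\subsection{Working models}

We say that there are $r$ \emph{latent types} if the array $(P_{ij})$ has at most $r$ distinct rows. The types are unknown, their sizes are arbitrary, and no separation between them is required. The number $r$ is unrelated to $K$.

\begin{proposition}\label{prop:models}
Suppose that there are $r$ latent types, and let $A\ge1$ be a known constant. In each case below, a working model based on truncated singular value decompositions satisfies Assumption \ref{as:model} with the stated $\kappa$. The constants $C,c>0$ depend only on the class of distributions.
\begin{itemize}
\item[(a)] The $P_{ij}$ are Poisson or zero-inflated Poisson, with parameters in a fixed compact subset of the open parameter space, or they are arbitrary laws on a fixed finite set with all probabilities at least $1/A$. Then $\kappa=Cr(1+n/q)$.
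\item[(b)] The $P_{ij}$ have arbitrary densities on $[0,1]$ with values in $[1/A,A]$, whose coefficients in the cosine basis satisfy $\sum_{l\ge1}l^{2s}\vartheta_l^2\le A$ for some $s>0$. Then $\kappa=C\{dr(1+n/q)+nd^{-2s}\}$ for any chosen $d\in\mathbb N$.
\item[(c)] $P_{ij}=\mathcal N(\mu_{ij},\sigma^2)$, with $|\mu_{ij}|\le A$, unknown $\sigma\in[1/A,A]$, and $r\le c\min\{n,q\}$. Then $\kappa=Cr(1+n/q)$, after the fitted model is modified on an event of probability at most $Ce^{-c(n+q)}$.
\end{itemize}
In the Poisson and Gaussian cases, it suffices that $\mathrm{rank}(\mu)\le r$.
\end{proposition}

The modification in (c) is only a device for the proof. It changes the output of the method with probability at most $2BCe^{-c(n+q)}$, which tends to zero for the choices in Remark \ref{rem:tuning}. Hence, for fixed $r$, the limits in Theorems \ref{thm:ci} and \ref{thm:test} hold in cases (a) and (c) throughout the range
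\[
n^{5/6}\log^3n\le q\le n^2 .
\]
When $n\asymp q$, the number of types may grow as a small multiple of $q^{1/5}/\log^3q$. In case (b), with $n\asymp q$ and $r$ fixed, taking $d\asymp q^{1/(2s+1)}$ gives $\kappa\asymp q^{1/(2s+1)}$, so the theorems apply whenever $s>2$.

\subsection{Limits of the guarantee}

\begin{proposition}\label{prop:limits}
Let $h\le q$ be odd, with $n/h\to\infty$. Consider all arrays with $X_{ij}\in\{-1,1\}$, where $\mu_{ij}\in\{-\frac12,0,\frac12\}$ for $j\le h$ and $\mu_{ij}=0$ for $j>h$. Let $v(X)_i=n^{-1/2}\,\mathrm{sign}(\sum_{j\le h}X_{ij})$. Then Assumptions \ref{as:data}--\ref{as:model} hold with $\tau=3/2$, $L=1$ and $\kappa=1+nh/q$. Suppose that intervals $I_1,\dots,I_h$ satisfy $h^{-1}\sum_{j\le h}\PP(\theta_j\notin I_j)\le\alpha$ for every such array. Then, when $\mu=0$,
\[
\frac1h\sum_{j\le h}\PP\Big(\mathrm{length}(I_j)\ge\tfrac18\sqrt{n/h}\Big)\ge1-2\alpha-o(1).
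\]
\end{proposition}

Take $h=1$ and $n\asymp q$. Then $\kappa$ is bounded and Theorem \ref{thm:ci} applies, yet a valid interval for the one feature that drives the clustering must be of order $\sqrt n$ times the oracle length. Exceptional features are therefore unavoidable under our assumptions. Next take $h=q$ and let $n/q\to\infty$ slowly. Then the oracle length is unattainable even on average, so the condition on $\kappa$ cannot be relaxed to $\kappa\le q^{1+c}$ for any $c>0$.

\section{Discussion}

We have shown that, with many features, using the same data for clustering and for inference need not cost any precision asymptotically. This holds for every algorithm, for the clusters it actually returns, and beyond Gaussian or parametric noise.

The result has limitations. It does not give exact finite-sample validity, and it does not control the familywise error rate over features. The rates in Remark \ref{rem:tuning} are slow, and we have not studied the method numerically, so its calibration at moderate sample sizes remains to be examined. The largest power of $q$ that $\kappa$ may reach lies between $1/5$ and $1$, and we have not determined it. Finally, dependence among the features is allowed only through latent variables that the working model can learn. It would be useful to extend Proposition \ref{prop:noise} to noise that is itself weakly dependent.

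\appendix
\section{Appendix}

Propositions \ref{prop:bias} and \ref{prop:noise} are proved in Appendices \ref{app:bias} and \ref{app:noise}, and Theorem \ref{thm:main} in Appendix \ref{app:main}. In these three proofs we rescale the data so that $\tau=1$, and $C$ denotes a constant that depends only on $L$. Appendices \ref{app:tests}--\ref{app:limits} contain the remaining proofs.

We first record two consequences of the assumptions. By the Cauchy--Schwarz inequality, $(\hat\mu_e-\mu_e)^2\le\sigma_e^2\chi_e^2$, so
\begin{equation}\label{eq:D}
\|D\|_F^2\le\rho .
\end{equation}
Next, let $V$ have columns $v_1,\dots,v_T$. Then $G=V(I_T+V^\top V)^{-1}V^\top$ and $\|V(I_T+V^\top V)^{-1}\|_{\op}\le1$, and each row of $V$ has norm at most $L\sqrt{m/n}$. Therefore $G$ is symmetric and
\begin{equation}\label{eq:G}
\|G\|_{\op}\le1,\qquad\|G\|_F^2\le m,\qquad\max_i\|G^i\|_2\le L\sqrt{m/n}.
\end{equation}
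By convexity, \eqref{eq:G} also holds for averages and conditional expectations of $G$. In particular, $\|\bar u\|_2\le1$ and $\|\bar u\|_\infty\le L\sqrt{m/n}$. Finally, we write
\[
G_{s,t}=I_n-\Big(I_n+\sum_{l=s}^tv_lv_l^\top\Big)^{-1},
\]
which is zero if $s>t$. Thus $G=G_{1,T}$.

\subsection{Proof of Proposition \ref{prop:bias}}\label{app:bias}

Condition on $H$ and $X_{H^c}$ throughout, so that $D$ and the $Q_e$ are fixed. The entries of $X^{(1)}$ in $H$ are independent, with laws $(1-\varepsilon)P_e+\varepsilon Q_e$. The $\chi^2$ divergence of this law from $P_e$ is $\varepsilon^2\chi_e^2$. The Kullback--Leibler divergence is additive and is bounded by the $\chi^2$ divergence. By Pinsker's inequality, the laws of $X^{(0)}$ and $X^{(1)}$ are thus within total variation distance $\varepsilon\sqrt\rho$. Since $(X^{(t)})$ is a time-homogeneous Markov chain, the same bound holds between the laws of $(X^{(0)},\dots,X^{(t-1)})$ and $(X^{(1)},\dots,X^{(t)})$.

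Put $\phi_t=\E\,\mathrm{tr}(D^\top G_{0,t-1}D)$. The trace lies in $[0,\|D\|_F^2]$, so
\begin{equation}\label{eq:shift}
\E\,\mathrm{tr}(D^\top G_{1,t}D)\ge\phi_t-\varepsilon\sqrt\rho\,\|D\|_F^2 .
\end{equation}
Let $w_t=(I_n-G_{1,t})v_0$. The Sherman--Morrison formula gives
\[
G_{0,t}-G_{1,t}=\frac{w_tw_t^\top}{1+v_0^\top w_t}\succeq\frac12\,w_tw_t^\top,
\]
because $0\le v_0^\top w_t\le1$. Together with \eqref{eq:shift}, this yields
\[
\tfrac12\,\E\|D^\top w_t\|_2^2\le\phi_{t+1}-\phi_t+\varepsilon\sqrt\rho\,\|D\|_F^2 .
\]
Average over $t\in[m]$. The differences telescope to at most $\|D\|_F^2/m$. Since $v_0-u=w_T$, the result follows from \eqref{eq:D}. \qed

\subsection{Proof of Proposition \ref{prop:noise}}\label{app:noise}

We use the Hoeffding decomposition $f=\sum_Sf_S$ of a square-integrable function of $X$, where $S$ ranges over sets of entries. The component $f_S$ depends only on $X_S$ and has mean zero in each $X_e$ with $e\in S$. Distinct components are orthogonal, and $f_S=0$ if $S$ contains an entry on which $f$ does not depend. For vector- or matrix-valued $f$, we write $\|f\|^2=\E\|f\|_F^2$. We let $S^j$ be the part of $S$ in column $j$. The symbols $P_ef$ and $Q_ef$ denote $f$ with the coordinate $e$ integrated against $P_e$ and $Q_e$.

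\begin{lemma}\label{lem:iso}
Fix $j$. Let $Y_1,\dots,Y_n$ be square-integrable vector-valued functions of $X$, where $Y_i$ does not depend on $X_{ij}$. Then
\[
\Big\|\sum_iY_iZ_{ij}\Big\|^2\le\sum_i\sum_S(1+|S^j|)\,\|Y_{i,S}\|^2 .
\]
\end{lemma}
\begin{proof}
For $(i,j)\notin S$, the product $Y_{i,S}Z_{ij}$ belongs to the Hoeffding component indexed by $U=S\cup\{(i,j)\}$, and has norm at most $\|Y_{i,S}\|$. A given $U$ arises from $|U^j|=1+|S^j|$ pairs $(i,S)$. Apply the Cauchy--Schwarz inequality within each $U$, and orthogonality across different $U$.
\end{proof}

Let $\Pi_H=\E[G\mid X,H]$. For fixed $H$, denote its Hoeffding components by $\Pi_{H,S}$. Let $\xi_e=1$ if $e\in H$ and $\xi_e=-1$ otherwise, and let $\E_H$ denote the average over $H$.

\begin{lemma}\label{lem:infl}
If $m\varepsilon\le1$, then
\begin{align}
\sum_S(1+|S|)\Big\{\|\Pi_S\|^2+\sum_{e\notin S}\big\|\E_H[\xi_e\Pi_{H,S}]\big\|^2\Big\}&\le J,\label{eq:I1}\\
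\E_H\sum_S|S\cap H|\,\|\Pi_{H,S}\|^2&\le J.\label{eq:I2}
\end{align}
\end{lemma}
\begin{proof}
Generate the draws from $Q_e$ by the quantile transform of independent uniform variables. Let $\omega$ collect these variables, $H$, the masks and $T$. Then $\omega$ is independent of $X$, and $G$ is a function of $(\omega,X)$. Write
\[
G=\sum_{a\ge0:\ 2^a\le m}\big(G_{2^a,T}-G_{2^{a+1},T}\big).
\]
There are at most $\log_2(2m)$ terms. The left sides of \eqref{eq:I1} and \eqref{eq:I2} are squared seminorms of the function $G$. By the triangle inequality, it suffices to bound them by $4/\varepsilon$ when $G$ is replaced by a single term $g=G_{2^a,T}-G_{2^{a+1},T}$.

We have $0\preceq g\preceq I_n$ and $\mathrm{rank}(g)\le2^a$, so $\|g\|_F^2\le2^a$. For fixed $\omega$, the function $g$ does not depend on the entries of $X$ in $\Omega'=\Omega_1\cup\dots\cup\Omega_{2^a}$. Indeed, these entries have been redrawn by step $2^a$, and the $Q_e$ depend only on $X_{H^c}$. Hence the component $g_S(\omega)$ vanishes outside the event $\mathcal B_S=\{S\cap\Omega'=\emptyset\}$.

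Given $H$, each entry of $H$ lies in $\Omega'$ independently, with probability $2\eta=1-(1-\varepsilon)^{2^a}\ge2^a\varepsilon/2$. Unconditionally, each entry lies in $\Omega'$ independently with probability $\eta$. The functions $\one_{\mathcal B_S}$ and $\xi_e\one_{\mathcal B_S}$, for $e\notin S$, are orthogonal in $L^2(\omega)$, and each has squared norm $(1-\eta)^{|S|}$. Bessel's inequality gives
\[
\|\E_\omega g_S\|^2+\sum_{e\notin S}\|\E_\omega[\xi_eg_S]\|^2\le(1-\eta)^{|S|}\,\E_\omega\|g_S\|^2 .
\]
Now $(1+k)(1-\eta)^k\le\sum_{l\le k}(1-\eta)^l\le1/\eta$ for every $k\ge0$, and $\sum_S\E_\omega\|g_S\|^2\le2^a$. So the left side of \eqref{eq:I1} for $g$ is at most $2^a/\eta\le4/\varepsilon$. Similarly, the Cauchy--Schwarz inequality given $H$ yields
\[
\big\|\E_\omega[g_S\mid H]\big\|^2\le(1-2\eta)^{|S\cap H|}\,\E_\omega\big[\|g_S\|^2\mid H\big],
\]
and the left side of \eqref{eq:I2} for $g$ is at most $2^a/(2\eta)\le4/\varepsilon$.
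\end{proof}

We now prove the proposition. The difference $\Pi-\Pi^{(b)}$ is the sum of the $\Pi_S$ for which $S$ meets the columns in $b$. A set $S$ meets at most $|S|$ blocks, so the first claim follows from \eqref{eq:I1}.

For the second claim, fix $H$ and $X_{H^c}$. The variable $G$ depends on $X_H$ only through $X^{(1)}$. Hence $\Pi_H$ is obtained by applying the product of the operators $(1-\varepsilon)\,\mathrm{Id}+\varepsilon Q_e$, over $e\in H$, to a fixed function. Conditioning on $e\in\Omega_1$ replaces the factor for $e$ by $Q_e$. Since $Q_e\{(1-\varepsilon)\,\mathrm{Id}+\varepsilon Q_e\}=Q_e$, we obtain
\[
\E[G\mid X,H,\ e\in\Omega_1]=Q_e\Pi_H\qquad(e\in H).
\]
With $e=(i,j)$, it follows that $F^j=\sum_i\E_H[2\cdot\one\{e\in H\}\,Q_e\Pi_H]^i\,Z_e$. For $j\in b$, we therefore have $F^j-\Pi^{(b)}Z^j=\Delta_1^j+\Delta_2^j+\Delta_3^j$, where
\begin{align*}
\Delta_1^j&=\sum_i\big(P_e\Pi-\Pi^{(b)}\big)^iZ_e,\\
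\Delta_2^j&=\sum_i\big(\E_H[\xi_eP_e\Pi_H]\big)^iZ_e,\\
\Delta_3^j&=2\,\E_H\sum_{i:\,e\in H}\big((Q_e-P_e)\Pi_H\big)^iZ_e .
\end{align*}
In each sum, the coefficient of $Z_e$ does not depend on $X_e$, so Lemma \ref{lem:iso} applies.

The components of $P_e\Pi-\Pi^{(b)}$ are the $\Pi_S$ for which $S$ meets $b$ and $e\notin S$. At most $2p|S|$ columns lie in blocks met by $S$, and $\sum_j|S^j|=|S|$. Thus \eqref{eq:I1} gives
\[
\sum_j\|\Delta_1^j\|^2\le(2p+1)\sum_S|S|\,\|\Pi_S\|^2\le(2p+1)J .
\]
The components of $\E_H[\xi_eP_e\Pi_H]$ are the $\E_H[\xi_e\Pi_{H,S}]$ with $e\notin S$. So \eqref{eq:I1} also gives $\sum_j\|\Delta_2^j\|^2\le J$.

For $\Delta_3$, use Jensen's inequality to take $\E_H$ outside the squared norm, and condition on $H$ and $X_{H^c}$. The Hoeffding components of $\Pi_H$ as a function of $X_H$ are $f_U=\sum_{S:\,S\cap H=U}\Pi_{H,S}$, for $U\subset H$. The function $(Q_e-P_e)f_U$ vanishes if $e\notin U$. If $e\in U$, it is a component indexed by $U\setminus\{e\}$, and the Cauchy--Schwarz inequality gives
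\[
\big\|\big((Q_e-P_e)f_U\big)^i\big\|^2\le\chi_e^2\,\|f_U^i\|^2\le\kappa\,\|f_U^i\|^2 .
\]
Apply Lemma \ref{lem:iso} conditionally, and sum over $j$. The resulting bound is
\[
\kappa\sum_U\sum_j|U^j|\sum_{i:\,(i,j)\in U}\|f_U^i\|^2\le\kappa\sum_U|U|\,\|f_U\|^2 .
\]
Taking expectations and using \eqref{eq:I2}, we get $\sum_j\|\Delta_3^j\|^2\le4\kappa J$. The total is at most $3(2p+2+4\kappa)J\le24pJ$. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

We first prove a central limit theorem within a block that is uniform over contrasts, and then a lemma on the standard errors. Note that $s_j(\cdot)$ is $1$-Lipschitz for the Euclidean norm, and that $\bar\psi$ is $2$-Lipschitz in $s$.

\begin{lemma}\label{lem:clt}
Let $\Gamma$ be a fixed symmetric matrix satisfying \eqref{eq:G}, and let $b\subset[q]$. For $\|w\|_2\le1$, put $t_j(w)=[w^\top\mu^j]_M$ and $f_j(w)=\psi\big(w^\top\Gamma Z^j,s_j(\Gamma w),t_j(w)\big)$. Then
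\[
\E\sup_{\|w\|_2\le1}\Big|\sum_{j\in b}\big\{f_j(w)-\bar\psi\big(s_j(\Gamma w),t_j(w)\big)\big\}\Big|\le C(1+M)\sqrt{|b|m}+C|b|\,(m/n)^{1/4}.
\]
\end{lemma}
\begin{proof}
Fix $w$, and put $a=\Gamma w$ and $s=s_j(a)$. A sum of independent centered variables with total variance $s^2>0$ is within Wasserstein distance $Cs^{-2}\beta$ of $s\zeta$, where $\beta$ is the sum of the third absolute moments \citep{gold}. Here $\E|Z_{ij}|^3\le\sigma_{ij}$, so
\[
\beta\le\sum_i|a_i|^3\sigma_{ij}\le\|a\|_\infty\|a\|_2\,s\le\|a\|_\infty\,s .
\]
The distance is also at most $2s$. Therefore
\[
\big|\E f_j(w)-\bar\psi(s,t_j(w))\big|\le\min\{2s,\,C\|a\|_\infty/s\}\le C\|a\|_\infty^{1/2}\le C(m/n)^{1/4}.
\]

It remains to bound the centered process $\sum_{j\in b}\{f_j(w)-\E f_j(w)\}$. It vanishes at $w=0$, so it suffices to bound its expected supremum for $\psi$ and for $-\psi$. The $f_j$ are independent. By symmetrization, that expected supremum is at most $\sqrt{2\pi}\,\E\sup_w\sum_{j\in b}g_jf_j(w)$, where the $g_j$ are independent standard normal variables. Given $Z$, the increments of this Gaussian process have variances no larger than those of
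\[
\sqrt3\,\Big\{\sum_{j\in b}g_j\,w^\top\Gamma Z^j+\sqrt{|b|}\;w^\top\Gamma g'+\sum_{j\in b}g_j''\,t_j(w)\Big\},
\]
where $g'\in\R^n$ and $g''$ are further independent standard normal vectors. By the Sudakov--Fernique inequality, it suffices to bound the expected suprema of the three terms in braces.

Each of the first two is at most $\sqrt{|b|}\,\|\Gamma\|_F\le\sqrt{|b|m}$. The third vanishes if $M=0$. Otherwise, write
\[
t_j(w)=-M+\int_{-M}^M\one\{w^\top\mu^j>y\}\,dy .
\]
Since $\mathrm{rank}(\mu)\le m$, for each $y$ the sets $\{j\in b:w^\top\mu^j>y\}$ form a class of VC dimension at most $m+1$. For a class of subsets of $b$ with VC dimension $d\ge1$, Dudley's entropy bound gives $\E\sup_S\sum_{j\in S}g_j''\le C\sqrt{|b|d}$ \citep[Chapter 8]{versh}. So the third expected supremum is at most $CM\sqrt{|b|m}$.
\end{proof}

\begin{lemma}\label{lem:se}
If $\kappa\le m$ and $m^2\le n$, then
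\[
\frac1q\sum_j\E\,|\hat s_j-s_j(\bar u)|\le C\Big(\frac{m^2}{n}+\frac{m}{\sqrt q}\Big)^{1/4}.
\]
\end{lemma}
\begin{proof}
First, $\big|\hat s_j-\|\bar u\circ Z^j\|_2\big|\le\|\bar u\|_\infty\|\check\mu^j-\mu^j\|_2$. By \eqref{eq:D}, $\E\|\check\mu-\mu\|_F^2\le2\kappa q$. So the average over $j$ of the expectation of this term is at most $C(m\kappa/n)^{1/2}\le C(m^2/n)^{1/4}$.

Next let $\Xi_{ij}=Z_{ij}^2-\sigma_{ij}^2$ and $y=\bar u\circ\bar u$. Then $\big|\|\bar u\circ Z^j\|_2-s_j(\bar u)\big|^4\le(y^\top\Xi^j)^2$. If $O$ is the off-diagonal part of $\Xi\Xi^\top$, then
\[
\sum_j(y^\top\Xi^j)^2\le\|y\|_\infty^2\,\|\Xi\|_F^2+\|y\|_2^2\,\|O\|_F .
\]
The $\Xi_{ij}$ are independent and centered, with variances at most one. Hence $\E\|\Xi\|_F^2\le nq$ and $\E\|O\|_F^2\le n^2q$. Both $\|y\|_\infty$ and $\|y\|_2^2$ are at most $L^2m/n$. So the right side has expectation at most $Cq(m^2/n+m/\sqrt q)$, and Jensen's inequality completes the proof.
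\end{proof}

We now prove the theorem. Put $\ell=\log_2(2m)$. The condition $\gamma\le1$ implies
\[
\kappa\le m,\qquad m^2\le n,\qquad\varepsilon\le q^{-1/2},\qquad m\ell^2\le\varepsilon q .
\]
Consequently $m\varepsilon\le\varepsilon^2q\le1$ and $m/\sqrt q\le m/(\varepsilon q)$. Thus \eqref{eq:se} follows from Lemma \ref{lem:se}. Choose $p=\lceil\sqrt{m\varepsilon q}/\ell\rceil$. Then $m\le p\le q$, and
\begin{equation}\label{eq:p}
\sqrt{m/p}+\sqrt{pJ/q}\le C\gamma .
\end{equation}

Let $R$ be the output \eqref{eq:run} of a run minus $(\one_H\circ\mu)^\top v_0$. Since $X-\hat\mu=D+Z$ on $H$,
\begin{equation}\label{eq:R}
R=-D^\top v_0+\varepsilon^{-1}\{\one_{\Omega_1}\circ(D+Z)\}^\top Gv_0 .
\end{equation}
The error $\hat\theta-\theta$ is the sum of $2B$ such vectors divided by $B$, and $H$ and $H^c$ have the same law. Hence $\E[\hat\theta-\theta\mid X]=2\,\E[R\mid X]$. Rearranging \eqref{eq:R} gives
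\[
\hat\theta-\theta=F^\top v_0+E_1+E_2+E_3,
\]
where
\begin{gather*}
E_1=-2\,\E\big[D^\top(v_0-u)\mid X\big],\qquad E_2=2\,\E\big[\{(\varepsilon^{-1}\one_{\Omega_1}-\one_H)\circ D\}^\top u\mid X\big],\\
E_3=\hat\theta-\E[\hat\theta\mid X].
\end{gather*}
We show that $q^{-1}\E\|E_k\|_1\le C\gamma$ for $k=1,2,3$.

\paragraph{The term $E_1$.} By Proposition \ref{prop:bias} and Jensen's inequality,
\[
\frac1q\,\E\|E_1\|_1\le\frac{C}{\sqrt q}\Big\{\Big(\frac{\kappa q}{m}\Big)^{1/2}+\sqrt\varepsilon\,(\kappa q)^{3/4}\Big\}\le C\gamma .
\]

\paragraph{The term $E_2$.} Given $X$ and $H$, the matrix $D$ is fixed, and the variables $\varepsilon^{-1}\one\{e\in\Omega_1\}-1$ for $e\in H$ are independent and centered, with variances at most $1/\varepsilon$. For any $w\in\{-1,1\}^q$, the Cauchy--Schwarz inequality and $\|u\|_2\le1$ give
\[
\Big|\E\big[u^\top\{(\varepsilon^{-1}\one_{\Omega_1}-\one_H)\circ D\}w\mid X,H\big]\Big|\le\|D\|_F/\sqrt\varepsilon .
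\]
Maximizing over $w$ and then taking expectations yields $q^{-1}\E\|E_2\|_1\le2\sqrt{\kappa/(\varepsilon q)}\le C\gamma$.

\paragraph{The term $E_3$.} Given $X$, the repetitions are independent, so $\E\|E_3\|_2^2\le4\,\E\|R\|_2^2/B$. By \eqref{eq:R},
\[
\|R\|_2^2\le3\|D\|_F^2+3\varepsilon^{-2}\|\one_{\Omega_1}\circ D\|_F^2+3\varepsilon^{-2}\|G(\one_{\Omega_1}\circ Z)\|_F^2 .
\]
The first two terms have expectation at most $6\kappa q/\varepsilon$ in total. Given $\omega$ and the entries outside $\Omega_1$, the matrix $G$ is fixed and the $Z_e$ with $e\in\Omega_1$ are independent and centered. So \eqref{eq:G} gives
\[
\E\|G(\one_{\Omega_1}\circ Z)\|_F^2\le\varepsilon nq\cdot L^2m/n .
\]
Therefore $q^{-1}\E\|E_3\|_1\le C\sqrt{m/(\varepsilon B)}\le C\gamma$.

\paragraph{Conclusion.} Let $b(j)$ be the block containing $j$, and put $a_j=\Pi^{(b(j))}v_0$. The three bounds above, Proposition \ref{prop:noise} and \eqref{eq:p} give
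\[
\frac1q\sum_j\E\,\big|\hat\theta_j-\theta_j-a_j^\top Z^j\big|\le C\gamma .
\]
Moreover, $\E[\bar u\mid X]=\Pi v_0$, so $\E\|\bar u-\Pi v_0\|_2\le B^{-1/2}$. The first claim of Proposition \ref{prop:noise} gives $q^{-1}\sum_j\E\|\Pi v_0-a_j\|_2\le\sqrt{2pJ/q}$. Together with \eqref{eq:se}, these imply
\[
\frac1q\sum_j\E\,|\hat s_j-s_j(a_j)|\le C\gamma .
\]
By the Lipschitz properties of $\psi$ and $\bar\psi$, we may thus replace $(\hat\theta_j-\theta_j,\hat s_j)$ in \eqref{eq:main} by $(a_j^\top Z^j,s_j(a_j))$, at a cost of $C\gamma$. For each block $b$, condition on the columns outside $b$ and apply Lemma \ref{lem:clt} with $\Gamma=\Pi^{(b)}$. The supremum in that lemma covers the data-dependent value $w=v_0$. Summing over blocks and dividing by $q$ bounds the remaining expression by
\[
C(1+M)\sqrt{m/p}+C(m/n)^{1/4}\le C(1+M)\gamma .
\]
Undoing the rescaling gives \eqref{eq:main}. \qed

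\subsection{Proofs of Theorems \ref{thm:ci} and \ref{thm:test}}\label{app:tests}

Since $K$ is fixed, it suffices to treat one pair and take a union bound. Write $x_j=\hat\theta_j-\theta_j$. We apply Theorem \ref{thm:main} with $M=0$, except in the proof of consistency.

\begin{proof}[Proof of Theorem \ref{thm:ci}]
The function $\psi(x,s)=\min\{1,(|x|-zs)_+/\delta\}$ is $(1+z)/\delta$-Lipschitz in each argument. It lies between $\one\{|x|>zs+\delta\}$ and $\one\{|x|>zs\}$, so $\bar\psi\le\alpha$. By \eqref{eq:main},
\[
\E\,(\FCP(\alpha)-\alpha)_+\le C(1+z)\tau\gamma/\delta\to0 .
\]
For the lower bound, use $\psi(x,s)=\min\{1,(|x|-zs-\delta)_+/\delta\}$. This is at most $\one\{|x|>zs+\delta\}$, and
\[
\bar\psi(s)\ge\PP(s|\zeta|\ge zs+2\delta)\ge\alpha-\min\{1,2\delta/s\}.
\]
This proves (a).

If $\theta_j=0$ and $p_j\le t$, then $\theta_j\notin I_j(t')$ for every $t'\in(t,1)$. Applying (a) on finite grids of levels with arbitrarily small mesh shows that
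\[
\sup_{0\le t\le\alpha}\Big(\frac1q\,\big|\{j:\theta_j=0,\ p_j\le t\}\big|-t\Big)\le o_P(1).
\]
The procedure in (b) rejects only features with $p_j\le\alpha N/q$, and (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:test}]
For $\psi(x,s)=e^{-x^2/2}$, we have $\bar\psi(s)=(1+s^2)^{-1/2}$. On the event $\theta=0$, the statistic $W_{k,k'}$ is minus the average in \eqref{eq:main}. Markov's inequality gives $\PP(\theta=0,\ W_{k,k'}>\delta)\le C\tau\gamma/\delta$, which proves the first claim.

For the second claim, fix $M\ge c$ and use $\psi(x,s,t)=e^{-(x+t)^2/2}$. If $|x_j|\le M$, then $|x_j+\theta_j|\ge|x_j+[\theta_j]_M|$. Hence in all cases
\[
e^{-\hat\theta_j^2/2}\le\psi(x_j,\hat s_j,[\theta_j]_M)+|x_j|/M .
\]
Theorem \ref{thm:main} applied to the function $|x|$ gives $q^{-1}\sum_j|x_j|\le\tau+o_P(1)$. Evaluating $\bar\psi$, we obtain
\[
W_{k,k'}\ge\frac1q\sum_j\frac{1-\exp\big\{-[\theta_j]_M^2/(2+2\hat s_j^2)\big\}}{(1+\hat s_j^2)^{1/2}}-\frac\tau M-o_P(1).
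\]
By \eqref{eq:se}, all but $o_P(q)$ features have $\hat s_j\le\tau+1$. If at least $cq$ features have $|\theta_j|\ge c$, the average on the right is therefore at least $c'-o_P(1)$, where $c'>0$ depends only on $c$ and $\tau$. Choose $M>2\tau/c'$. Since $\delta\to0$, the claim follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:models}}\label{app:models}

Let $g$ be a function for which the fourth moments $\E g(X_{ij})^4$ are bounded and the matrix $\Theta=(\E g(X_{ij}))$ has rank at most $r$. The rank condition holds for every $g$ when there are $r$ latent types. Put $Y=2\cdot\one_{H^c}\circ g(X)$, with $g$ applied entrywise, and let $\hat\Theta$ be the best rank-$r$ approximation of $Y$. The matrix $\Xi=Y-\Theta$ has independent centered entries with bounded fourth moments. Since $\|\hat\Theta-Y\|_{\op}\le\|\Xi\|_{\op}$ and $\hat\Theta-\Theta$ has rank at most $2r$,
\begin{equation}\label{eq:svd}
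\|\hat\Theta-\Theta\|_F^2\le8r\,\|\Xi\|_{\op}^2 .
\end{equation}
The inequality of \citet{lat} for matrices with independent centered entries states that
\[
\E\|\Xi\|_{\op}\le C\Big\{\max_i\Big(\sum_j\E\,\Xi_{ij}^2\Big)^{1/2}+\max_j\Big(\sum_i\E\,\Xi_{ij}^2\Big)^{1/2}+\Big(\sum_{i,j}\E\,\Xi_{ij}^4\Big)^{1/4}\Big\}.
\]
The right side is at most $C\sqrt{n+q}$. Let $\Xi'$ be an independent copy of $\Xi$, and let $a,a'$ be top singular vectors of $\Xi$. Replacing $\Xi_{ij}$ by $\Xi'_{ij}$ decreases the operator norm by at most $|a_ia'_j|\,|\Xi_{ij}-\Xi'_{ij}|$. The Efron--Stein inequality then gives
\[
\mathrm{Var}(\|\Xi\|_{\op})\le\E\max_{i,j}(\Xi_{ij}-\Xi'_{ij})^2\le C\sqrt{nq}.
\]
Hence
\begin{equation}\label{eq:risk}
\E\|\hat\Theta-\Theta\|_F^2\le Cr(n+q).
\end{equation}

\paragraph{Case (a).} Parametrize each family by the vector $\vartheta$ of expectations of finitely many functions $g$. We use $g(x)=x$ for the Poisson family, $x$ and $x(x-1)$ for the zero-inflated Poisson family, and the indicators of the points for a finite set. On the compact parameter set,
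\[
\chi^2(P_{\vartheta'}\|P_\vartheta)\le C\min\{1,\|\vartheta'-\vartheta\|_2^2\}.
\]
For a finite set this is immediate. For the Poisson family, the divergence is $\exp\{(\lambda'-\lambda)^2/\lambda\}-1$. A zero-inflated Poisson variable is a function of independent Bernoulli and Poisson variables, whose parameters $\vartheta_1^2/\vartheta_2$ and $\vartheta_2/\vartheta_1$ are Lipschitz in $\vartheta$, so the bound follows by data processing. Estimate each coordinate of $\vartheta$ by the corresponding $\hat\Theta$. Move each estimated vector to a nearest point of the parameter set, which at most doubles its error, and let $Q_e$ be the resulting law. The claim follows from \eqref{eq:risk}.

\paragraph{Case (b).} Estimate the coefficients $\vartheta_1,\dots,\vartheta_d$ in the same way; the constant coefficient equals one. Project each estimated series, in $L^2[0,1]$, onto the closed convex set of densities with values in $[1/A,A]$. The projection does not increase the error. For densities $f,\hat f$ in this set, the divergence is at most $A\|\hat f-f\|_{L^2}^2\le A^3$. The omitted coefficients contribute at most $Ad^{-2s}$ to each squared error. So $\E\rho\le C\{dr(n+q)+nqd^{-2s}\}$.

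\paragraph{Case (c).} Take $g(x)=x$, and let $\hat\mu$ be $\hat\Theta$ with its entries clipped to $[-A,A]$. Put
\[
\hat\sigma=\sqrt{2/(nq)}\;\|\one_{H^c}\circ(X-\hat\mu)\|_F,\qquad Q_e=\mathcal N(\hat\mu_e,\hat\sigma^2),
\]
and let $\tilde\sigma=\sqrt{2/(nq)}\,\|\one_{H^c}\circ Z\|_F$. Then
\[
|\hat\sigma-\sigma|\le\sqrt{2/(nq)}\;\|\hat\mu-\mu\|_F+|\tilde\sigma-\sigma| .
\]
The variable $\tilde\sigma^2$ is an average of $nq$ independent sub-exponential terms with mean $\sigma^2$. Together with \eqref{eq:risk}, this gives $nq\,\E(\hat\sigma-\sigma)^2\le Cr(n+q)$.

The entries of $\Xi$ are now uniformly sub-Gaussian, so $\|\Xi\|_{\op}\le C\sqrt{n+q}$ with probability at least $1-2e^{-(n+q)}$ \citep[Theorem 4.4.5]{versh}. By \eqref{eq:svd}, the bound on $r$, and Bernstein's inequality for $\tilde\sigma^2$, the event $|\hat\sigma-\sigma|>\sigma/4$ has probability at most $Ce^{-c(n+q)}$. This event is determined by $H$ and $X_{H^c}$, and on it we replace $Q_e$ by $P_e$. Outside it,
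\[
\chi_e^2=\frac{\sigma^2}{\hat\sigma\sqrt{2\sigma^2-\hat\sigma^2}}\exp\Big\{\frac{(\hat\mu_e-\mu_e)^2}{2\sigma^2-\hat\sigma^2}\Big\}-1\le C\big\{(\hat\mu_e-\mu_e)^2+(\hat\sigma-\sigma)^2\big\},
\]
and the right side is bounded by a constant. Summing over the entries proves the claim. \qed

\subsection{Proof of Proposition \ref{prop:limits}}\label{app:limits}

Let every $Q_e$ be uniform on $\{-1,1\}$. Then $\chi_e^2\le1/3$ for $j\le h$, and $\chi_e^2=0$ for $j>h$. So the assumptions hold as stated.

Now draw the $\mu_{ij}$ with $j\le h$ independently and uniformly from $\{-\frac12,\frac12\}$. The marginal law of $X$ is the same as under $\mu=0$. Given $X$, these means are independent, with expectations $X_{ij}/4$ and variances at most $1/4$. Hence, for $j\le h$, $\theta_j$ differs from $v(X)^\top X^j/4$ by a centered variable with variance at most $1/4$.

Let $S_i=\sum_{j\le h}X_{ij}$. The variables $X_{ij}\,\mathrm{sign}(S_i)$ are independent across $i$, have variance at most one, and have mean $\E|S_i|/h$. Since $\E S_i^2=h$ and $\E S_i^4\le3h^2$, H\"older's inequality shows that this mean is at least $(3h)^{-1/2}$. As $1/(4\sqrt3)>1/8$, Chebyshev's inequality gives
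\[
\PP\Big(\theta_j\ge\tfrac18\sqrt{n/h}\Big)\to1,\qquad\text{uniformly in }j\le h .
\]
On this probability space, the average over $j\le h$ of $\PP(\theta_j\notin I_j)$ is at most $\alpha$. So is the average of $\PP(0\notin I_j)$, because the intervals have the same law as under $\mu=0$. An interval that contains both $0$ and $\theta_j$ has length at least $|\theta_j|$, and the result follows. \qed

\begin{thebibliography}{99}

\bibitem[Abbasi-Yadkori et~al.(2011)]{aps}
Y.~Abbasi-Yadkori, D.~P\'al, and C.~Szepesv\'ari. Improved algorithms for linear stochastic bandits. \emph{Advances in Neural Information Processing Systems}, 24, 2011.

\bibitem[Axelrod et~al.(2020)]{amp}
B.~Axelrod, S.~Garg, V.~Sharan, and G.~Valiant. Sample amplification: Increasing dataset size even when learning is impossible. \emph{International Conference on Machine Learning}, 2020.

\bibitem[Bellec and Zhang(2021)]{bz}
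P.~C. Bellec and C.-H. Zhang. Second-order Stein: SURE for SURE and other applications in high-dimensional inference. \emph{Annals of Statistics}, 49, 2021.

\bibitem[Benjamini and Hochberg(1995)]{bh}
Y.~Benjamini and Y.~Hochberg. Controlling the false discovery rate: A practical and powerful approach to multiple testing. \emph{Journal of the Royal Statistical Society, Series B}, 57, 1995.

\bibitem[Chen and Gao(2023)]{cg1}
Y.~T. Chen and L.~L. Gao. Testing for a difference in means of a single feature after clustering. arXiv:2311.16375, 2023.

\bibitem[Chen and Gao(2026)]{cg2}
Y.~T. Chen and L.~L. Gao. Selective inference for clustering under unknown covariance. arXiv:2610.17458, 2026.

\bibitem[Chen and Witten(2023)]{cw}
Y.~T. Chen and D.~M. Witten. Selective inference for $k$-means clustering. \emph{Journal of Machine Learning Research}, 24, 2023.

\bibitem[Chernozhukov et~al.(2018)]{dml}
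V.~Chernozhukov, D.~Chetverikov, M.~Demirer, E.~Duflo, C.~Hansen, W.~Newey, and J.~Robins. Double/debiased machine learning for treatment and structural parameters. \emph{Econometrics Journal}, 21, 2018.

\bibitem[Decreusefond and Halconruy(2019)]{dh}
L.~Decreusefond and H.~Halconruy. Malliavin and Dirichlet structures for independent random variables. \emph{Stochastic Processes and their Applications}, 129, 2019.

\bibitem[Dharamshi et~al.(2026)]{dzw}
A.~Dharamshi, R.~Zou, and D.~Witten. Testing hypotheses via orthogonalization. arXiv:2606.29732, 2026.

\bibitem[Frieze and Kannan(1999)]{fk}
A.~Frieze and R.~Kannan. Quick approximation to matrices and applications. \emph{Combinatorica}, 19, 1999.

\bibitem[Gao et~al.(2024)]{gbw}
L.~L. Gao, J.~Bien, and D.~Witten. Selective inference for hierarchical clustering. \emph{Journal of the American Statistical Association}, 119, 2024.

\bibitem[Goldstein(2010)]{gold}
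L.~Goldstein. Bounds on the constant in the mean central limit theorem. \emph{Annals of Probability}, 38, 2010.

\bibitem[Jha et~al.(2026)]{jha}
S.~Jha, R.~Muralimohan, P.~Athauda Arachchi, and A.~Bhattacharjee. Cluster-based dimensionality reduction by nonparametric distributional screening. arXiv:2609.06854, 2026.

\bibitem[Lata{\l}a(2005)]{lat}
R.~Lata{\l}a. Some estimates of norms of random matrices. \emph{Proceedings of the American Mathematical Society}, 133, 2005.

\bibitem[Leiner et~al.(2025)]{fission}
J.~Leiner, B.~Duan, L.~Wasserman, and A.~Ramdas. Data fission: Splitting a single data point. \emph{Journal of the American Statistical Association}, 120, 2025.

\bibitem[Li and Sur(2023)]{ls}
Y.~Li and P.~Sur. Spectrum-aware debiasing: A modern inference framework with applications to principal components regression. arXiv:2309.07810, 2023.

\bibitem[Markovic et~al.(2019)]{mtt}
J.~Markovic, J.~Taylor, and J.~Taylor. Inference after black box selection. arXiv:1901.09973, 2019.

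\bibitem[Neufeld et~al.(2024)]{thin}
A.~Neufeld, A.~Dharamshi, L.~L. Gao, and D.~Witten. Data thinning for convolution-closed distributions. \emph{Journal of Machine Learning Research}, 25, 2024.

\bibitem[Neufeld et~al.(2026)]{npw}
A.~Neufeld, R.~Perry, and D.~Witten. Inference conditional on selection: A review. arXiv:2604.09779, 2026.

\bibitem[Oliveira et~al.(2024)]{olt}
N.~L. Oliveira, J.~Lei, and R.~J. Tibshirani. Unbiased risk estimation in the normal means problem via coupled bootstrap techniques. \emph{Electronic Journal of Statistics}, 18, 2024.

\bibitem[Vershynin(2018)]{versh}
R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\bibitem[Wold(1978)]{wold}
S.~Wold. Cross-validatory estimation of the number of components in factor and principal components models. \emph{Technometrics}, 20, 1978.

\bibitem[Yun and Barber(2023)]{yb}
Y.-J. Yun and R.~F. Barber. Selective inference for clustering with unknown variance. \emph{Electronic Journal of Statistics}, 17, 2023.

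\bibitem[Yun and He(2024)]{yh}
Y.~Yun and Y.~He. Selective inference for multiple pairs of clusters after $K$-means clustering. arXiv:2405.16379, 2024.

\end{thebibliography}

\end{document}
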